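\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newcommand{\rar}{\rightarrow}
\newcommand{\lar}{\longrightarrow}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Example}[Theorem]{Example}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$\medskip}
\def\pp{{\mathbb P}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\W{{\mathcal W}}
\def\Tor{{\rm Tor}}
\def\Mb{\overline{M}}

\begin{document}

\title{\LARGE\sc On the Higher Syzygies of Two-Dimensional Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the minimal bigraded free resolution of the Rees algebra
of three general binary forms of degree $d$. All of its Betti numbers are
determined for a set of degrees $d$ of density one. For every $d\geq 50$ they
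are determined outside an explicit set of $d^{o(1)}$ bidegrees, where we bound
the error. The resulting formula extends the resolutions found by Hong, Simis
and Vasconcelos in degrees $4$ and $5$. It fails in degree $13$.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and let
$I\subset R=k[s,t]$ be generated by three forms $f_1,f_2,f_3$ of degree $d$
with no common factor. The equations of $I$ form the ideal $M$ in
\[ 0\rar M\lar S=R[T_1,T_2,T_3]\lar R[Iy]\rar 0,\qquad T_m\mapsto f_my. \]
Give $s,t$ bidegree $(1,0)$ and the $T_m$ bidegree $(0,1)$. This paper is about
the numbers
\[ \beta_q(i,\ell)=\dim_k\Tor_q^S(M,k)_{(i,\ell)} \]
when the forms are general. Three lines of earlier work frame the problem.

\begin{itemize}
\item[{\rm (i)}] Hong, Simis and Vasconcelos \cite{HSV} find $M$ for $d\leq5$
by specializing resolutions computed by machine. For general forms these have
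ranks $5,5,1$ when $d=4$ and $8,12,6,1$ when $d=5$.

\item[{\rm (ii)}] Let $\mu$ be the least degree of a syzygy of $I$. Generators
of $M$ are known for $\mu=1$ (\cite{CHW}, \cite{Bu}), for $\mu=2$
(\cite{Bu}, \cite{CD}) and for sextics (\cite{KPU}). Madsen \cite{Ma} describes
$M_{i,*}$ for $i\geq\mu-1$. For monomial ideals the whole resolution is known
(\cite{CDm}). General forms have $\mu=\lfloor d/2\rfloor$, so for large $d$
these results leave out almost all the strands $M_{i,*}$ that carry Betti
numbers. The Hilbert function of the powers of such ideals is studied in
\cite{BFL}.

\item[{\rm (iii)}] For general points of projective space, the minimal
resolution conjecture predicts the Betti numbers from the Hilbert function.
Hirschowitz and Simpson \cite{HS} proved it for large numbers of points. We ask
the same question for the graph of $(f_1:f_2:f_3)$ in $\pp^1\times\pp^2$.
\end{itemize}

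Write $x_+=\max\{x,0\}$, and define integers $c(i,\ell)$ by
\[ (1-X)^2(1-Y)^3\sum\dim M_{i,j}\,X^iY^j=\sum c(i,\ell)X^iY^\ell. \]
Attach to each bidegree the number
\[ p=p(i,\ell)=\left\{\begin{array}{ll}
1&\mbox{if } i(\ell+2)\leq 2d,\\
2&\mbox{if } i(\ell+1)\leq 2d<i(\ell+2),\\
3&\mbox{if } 2d<i(\ell+1).\end{array}\right. \]
Call $(i,\ell)$ {\em critical} for $d$ if
\[ \ell\leq 2i+24,\qquad i\leq2\ell+4,\qquad
\big|(2i+2-p)(4\ell+12-3p)-16d\big|\leq404. \]

\begin{Theorem}\label{main}
Let $I$ be generated by three general forms of degree $d\geq50$.
\begin{itemize}
\item[{\rm (a)}] $M_{0,*}$ is generated by one form of degree $d$, and for
$i\geq1$, $j\geq0$,
\[ \dim M_{i,j}=j\left(\frac{(i+1)(j+3)}2-d\right)_+. \]
\item[{\rm (b)}] One has $\beta_q(i,\ell)=0$ unless $q\in\{p-1,p\}$. For these
two values of $q$, if $(i,\ell)$ is not critical, then
\begin{equation}\label{betti}
\beta_q(i,\ell)=\big((-1)^qc(i,\ell)\big)_+ .
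\end{equation}
In a critical bidegree both numbers exceed the right side by the same
nonnegative integer, which is at most $300\,\ell=O(\sqrt d\,)$.
\item[{\rm (c)}] There are $d^{o(1)}$ critical bidegrees, and their number is
bounded on average over $d$. For a set of degrees $d$ of density one there are
none, so that {\rm (\ref{betti})} gives every Betti number of $M$.
\end{itemize}
\end{Theorem}

The statement one would like is (\ref{betti}) with no exceptions. This is false
for $d=13$ (Example~\ref{thirteen}). We do not know whether it holds for all
large $d$. The constants above are not optimized, and (c) is an asymptotic
statement.

Section~\ref{prelim} turns the problem into one about vector bundles on $\pp^1$
and sets up the degenerations. Section~\ref{maxrank} proves maximal rank for
forms and for differential $1$-forms vanishing on the graph. This suffices when
$i$ is much smaller or much larger than $\ell$. When the two are comparable,
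syzygies in $s,t$ interact with syzygies in the $T_m$. That range is the
subject of Section~\ref{koszul}. The Betti numbers are read off in
Section~\ref{resolution}.

The inductions follow the Horace method of Hirschowitz \cite{Hi}. The use of
embedded points at the nodes of a limit curve goes back to \cite{HH}, and the
use of twisted differentials to control syzygies is as in \cite{HS}.

\section{Preliminaries on bundles and degenerations}\label{prelim}

Call a vector bundle on $\pp^1$ {\em positive} if its $H^1$ vanishes and
{\em negative} if its $H^0$ vanishes. It {\em has the sign of} a number $x$ if
it is positive when $x\geq0$ and negative when $x\leq0$. Both properties are
open in families and are preserved by extensions. A bundle is {\em balanced} if
the degrees of its summands differ by at most one. It then has the sign of its
Euler characteristic.

\subsection*{Syzygy bundles}

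Put $A=k[T_1,T_2,T_3]$. Let $f:\pp^1\rar\pp^2$ be a map of degree $d$, let
$\Gamma$ be its graph, and let $\pi$ be the projection to $\pp^1$. For
$V=\Omega^q_{\pp^2}(j)$ set
\[ Z_q^j=\pi_*(\I_\Gamma\otimes V)\subset H^0(V)\otimes\O_{\pp^1}. \]
In a local coordinate $t$, a section is a function $w(t)\in H^0(V)$ that
vanishes at $f(t)$. Write $E_j=Z_0^j$ and $G_j=Z_1^j$. Then
$M_{i,j}=H^0(E_j(i))$, $Z_2^j=E_{j-3}$ and $Z_3^j=0$. Since $\Omega^q(j)$ is
globally generated for $j>q$, the Koszul complex gives exact sequences
\begin{equation}\label{kos}
0\rar Z_q^j\lar{\textstyle\bigwedge^q}A_1\otimes E_{j-q}\lar Z_{q-1}^j\rar0
\end{equation}
for $j\geq3$, and also for $(q,j)=(1,2)$. In particular $G_3\simeq E_1^3$, while
$G_2\simeq\O(-d)$. For general $f$ the bundle $E_1$, of rank $2$ and degree $-d$,
is balanced, as the example $(s^d:s^{\lfloor d/2\rfloor}t^{\lceil
d/2\rceil}:t^d)$ shows. Put
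\[ \kappa_q(r,j)=r(2j+6-3q)-4d. \]
Then $\chi(E_j(r-1))=j\,\kappa_0(r,j)/4$.

\subsection*{Teeth}

A {\em mark} on $f$ consists of a point $\tau\in\pp^1$, a plane curve
$C=\{F=0\}$ of degree $e$ through $o=f(\tau)$, and a finite subscheme
$\Sigma\subset C$ not containing $o$. Marks at distinct points $\tau$ define the
{\em marked bundle}: the subsheaf of $Z_q^j$ where, at each mark,
\[ w(\tau)\in F\cdot H^0(V(-e)),\qquad w'(\tau)|_\Sigma=0. \]
If $\Sigma\cup\{o\}$ imposes independent conditions on $H^0(V)$, the colength at
$\tau$ is
\begin{equation}\label{col}
h^0(V)-h^0(V(-e))+({\rm rank}\,V)(\deg\Sigma-1).
\end{equation}
A {\em tooth} is a mark in which $C$ is integral and rational and $\Sigma$ is
its conductor scheme. In that case $\deg\Sigma={e-1\choose2}$ and $\Sigma$ lies
on no curve of degree $e-3$, so $\I_\Sigma$ is $(e-2)$-regular for $e\geq3$.

\begin{Lemma}\label{teeth}
Let a map of degree $d'$ carry teeth of degrees $e_1,e_2,\ldots$. Assume that
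$q=0$ and all $e_m\leq j+3$, or that $q=1$ and all $e_m\leq j-1$. Then the marked
bundle is a flat limit, in $H^0(V)\otimes\O$, of bundles $Z_q^j$ of maps of degree
$d'+\sum e_m$. The limit can be taken simultaneously for several $(q,j)$.
\end{Lemma}

\demo We first check that a tooth has colength $e\,c_1(V)$. If $q=0$ and
$e=j+3$, it twists $E_j$ by $-2\tau$, and the colength is $j(j+3)$. In the other
cases $\Sigma\cup\{o\}$ imposes independent conditions. This follows from
regularity, using $0\rar\O(j-3)\rar\O(j-2)^3\rar\Omega(j)\rar0$ when $q=1$. Then
(\ref{col}) equals $e\,c_1(V)$ by Riemann--Roch on $C$.

Suppose the teeth are nodal. The graph together with the curves
$\{\tau\}\times C$ is the image of a stable map of genus zero. As
$\pp^1\times\pp^2$ is homogeneous, it smooths to graphs $\Gamma_\epsilon$
(\cite{FP}). A limit $w$ of sections $w_\epsilon$ vanishes on the limit curve.
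Near a node $P$ of $C$, the two branches of $\Gamma_\epsilon$ project to
branches in $\pp^2$ that cross at a point $P_\epsilon\rar P$, for two distinct
values of $t$ tending to $\tau$. The section $w_\epsilon$ vanishes at $P_\epsilon$
for both values, so $w'(\tau)$ vanishes at $P$. The flat limit is thus contained
in the marked bundle. The two have the same degree, hence are equal.

An arbitrary tooth is a limit of nodal ones. The conductor is a Fitting ideal
of the normalization (\cite{MP}) and has constant colength, so it varies flatly.
The general case follows. \QED

Other marks can be carried along in such a smoothing, provided that
(\ref{col}) applies to them and that their curves can be moved, with $\Sigma$
fixed, so as to keep passing through $f(\tau)$.

\subsection*{Conditions on a conic}

Let $Q\simeq\pp^1$ be a smooth conic, and let $U_N$ be the space of forms of
degree $N-1$ on $Q$. A subsheaf of $U_N\otimes\O_{\pp^1}$ of rank $N$ splits as
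$\bigoplus\O(-w_m)$, and we call the $w_m$ its {\em weights}. To {\em impose} a
divisor of $Q$ at $\tau$ is to require that the value at $\tau$ vanish on it.

In characteristic zero, the flag of $U_N$ given by the order of vanishing at a
general point $P$ is opposite to any fixed flag, by the Wronskian. The translates
under ${\rm Aut}\,Q$ of a divisor of degree $m\leq N$ specialize to $mP$. Hence
imposing a general translate at a new point $\tau$ raises the $m$ smallest
weights by one.

\begin{Lemma}\label{weights}
Let $\mathcal F\subset U_N\otimes\O$ have weights at most $\rho$. Assume that
$\mathcal F$ is balanced, or that its weights differ by at most $2$ and at least
$\sigma$ of them are below the largest. Let $\mathcal F'$ result from imposing, at
distinct new points, general translates of divisors of degrees at most
$\min\{\sigma,N\}$. Then $\mathcal F'(\rho-1)$ has the sign of its Euler
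characteristic.
\end{Lemma}

\demo A balanced bundle stays balanced. In the other case, a step does not raise
the largest weight. If the smallest weight survives the step, then no weight has
reached the largest, and the hypothesis persists. If it does not survive, the
bundle is balanced. So $\mathcal F'$ is balanced or has weights at most $\rho$.
\QED

\begin{Lemma}\label{points}
Let $o\notin Q$ and $D=\sum e_m$ with $e_m\geq1$. Graphs of maps of degree $D$
degenerate to the union of $\pp^1\times\{o\}$ and curves in prescribed fibers
$\tau_m$, in such a way that their intersections with $\pp^1\times Q$ tend to a set
with $2e_m$ points on $\{\tau_m\}\times Q$. These points can be general if
$e_m\geq2$, and one of them can be general if $e_m=1$.
\end{Lemma}

\demo In each fiber take the conic through $o$ and four of the points, together
with lines through the remaining pairs. If $e_m=1$, take a line through $o$.
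Parametrize the union by a tree of rational curves and smooth it. \QED

We call the curves $\{\tau\}\times Q$ {\em rulings}.

\section{Maximal rank}\label{maxrank}

\begin{Theorem}\label{pure}
Let $r\geq2$ and let $f$ be general of degree $d\geq1$.
\begin{itemize}
\item[{\rm (i)}] For $j\geq1$, the bundle $E_j(r-1)$ has the sign of
$\kappa_0(r,j)$.
\item[{\rm (ii)}] For $j\geq2$, the bundle $G_j(r-1)$ is negative if
$\kappa_1(r,j)\leq0$. It is positive if $\kappa_1(r,j)>0$ and $3r\leq2j-42$.
\end{itemize}
\end{Theorem}

\demo We treat $Z_q^j$ first for $q=0$, then for $q=1$. Write
$\kappa=\kappa_q(r,j)$. We must prove negativity if $\kappa\leq0$ and positivity
if $\kappa>0$.

The descriptions of $E_1,G_2,G_3$ settle $j\leq1+2q$, so assume $j\geq2+2q$. By
(\ref{kos}), $E_j$ is a quotient of $E_{j-1}^3$, and $G_j$ is a quotient of
$E_{j-2}^3$. So we may assume $\kappa<2r$ if $q=0$, by induction on $j$, and
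$\kappa<r$ if $q=1$, by (i).

The plan is to lower $j$ by two at a time, moving $h=\lfloor r/2\rfloor$ conics
into a surface $\pp^1\times Q$ at each step. Auxiliary teeth take care of the
parity of $r$ and of the last step.

\medskip\noindent{\em Step 1: the teeth.}
Put $\omega=2j+6-3q$. If $r$ is even, put $e=\xi=0$. If $r$ is odd, write
$\omega=4e+\xi$, with $\xi\in\{0,2\}$ for $q=0$ and $\xi=\pm1$ for $q=1$. Since
$\kappa\equiv r\omega\pmod4$, we have $|\xi|\leq|\kappa|$. The even integer
\[ \kappa'=\kappa-\xi=2h\omega-4(d-e) \]
is $\geq0$ if $\kappa>0$ and $\leq0$ if $\kappa\leq0$. It is at most $4h$ for
$q=0$ and at most $2h$ for $q=1$.

For odd $r$ we use one {\em large} tooth, of degree $e\geq2$. It has ordinary
multiple points at four general points, with multiplicities $\nu_1,\ldots,\nu_4$
that differ by at most one and add up to $2e-1$. Such curves exist: on the blowup
of the four points their class is nef and big of arithmetic genus zero, and
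Bertini's theorem applies. The conductor consists of fat points of
multiplicities $(\nu_m-1)_+$.

Let $j_0\equiv j\pmod2$, with $j_0\in\{0,1\}$ for $q=0$ and $j_0\in\{2,3\}$ for
$q=1$. There is one exception: if $q=1$, $\kappa>0$, $h=1$ and $j$ is even, take
$j_0=4$.

If $q=1$, $\kappa>0$ and $h\geq2$, we also use $g$ {\em small} teeth, which are
nodal curves of degree $j_0+1$. Here
\[ g=\left\lceil\frac{6h-\kappa'}8\right\rceil\ \ (j\mbox{ even}),\qquad
g=\left\lceil\frac{2h-\kappa'}8\right\rceil\ \ (j\mbox{ odd}). \]
Both numerators are divisible by $4$, so these teeth have at most $3r/8+3/2$ nodes
in all. In the other cases $g=0$.

A {\em level} is an integer $m\equiv j\pmod2$ with $j_0\leq m\leq j$. Define $D_m$
by
\[ 4D_m=2h(2m+6-3q)-\kappa'-4g(j_0+1). \]
Then $D_j=d-e-g(j_0+1)$ and $D_{m-2}=D_m-2h$. Also $2D_{j_0}\geq h$. Indeed,
$4D_{j_0}\geq8h$ if $g=0$, and $4D_{j_0}\geq5h-6$ if $g>0$.

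\medskip\noindent{\em Step 2: the conics.}
For each level $m>j_0$ choose a smooth conic $Q_m$, general through the four
points when $r$ is odd. On it $\Omega^q(m)$ is a sum of $q+1$ line bundles of
degree $N-1$, where $N=2m+1-3q$. For a tooth with conductor $\Sigma$, put
$\Sigma^{(j)}=\Sigma$, and let $\Sigma^{(m-2)}$ be the residual scheme of
$\Sigma^{(m)}$ with respect to $Q_m$. For the large tooth,
\[ \deg(\Sigma^{(m)}\cap Q_m)=\big(2e-5-2(j-m)\big)_+=(N-2e-\xi)_+. \]
Define the {\em excess} of the level to be
\[ x_m=\kappa'/2+(N-2e)_+-(N-2e-\xi)_+. \]
It lies between $(\kappa-\xi)/2$ and $(\kappa+\xi)/2$. So it is $\leq0$ if
$\kappa\leq0$, and $\geq0$ if $\kappa>0$. When $q=1$ and $\kappa>0$ we make two
adjustments.

First, if $r$ is odd, call the level $m=e+2$, where $N=2e+2$, {\em special} when
it occurs. We need its excess to be at least $1$, which is true if $\xi=1$. If
$\xi=-1$, then $\kappa'\geq2$ and $\Sigma^{(m)}$ consists of three simple points.
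We let $Q_m$ pass through only two of them and leave the third to $Q_{m-2}$. We
accordingly raise $x_m$ by one and lower $x_{m-2}=\kappa'/2$ by one.

Second, we assign to each node of a small tooth its own level, require the conic
of that level to contain the node, and lower its excess by one. We use the levels
with
\[ N\geq10\ \ (r\mbox{ even}),\qquad N\geq2e+4\ \ (\xi=1),\qquad
10\leq N\leq2e-4\ \ (\xi=-1). \]
These have excess at least $1$. In each case there are at least $(j-12)/4$ of
them, which is enough because $3r\leq2j-42$.

Now every $\Sigma^{(j_0)}$ is empty, and every $\Sigma^{(m)}\cap Q_m$ has degree at
most $N$. By the residual exact sequence and ascending induction on $m$,
\begin{equation}\label{indep}
H^1(\I_{\Sigma^{(m)}\cup\{o\}}\otimes\Omega^q(m))=0
\end{equation}
for any point $o$ off the conics.

Let $\W_m\subset Z_q^m$ be the marked bundle of a map of degree $D_m$, with the
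marks $(\tau,C,\Sigma^{(m)})$ coming from these teeth. The data form an irreducible
family: choose the four points, the nodes and the conics, then the map, and then
each $C$ in its linear system, passing through $f(\tau)$. By (\ref{col}) and
(\ref{indep}), the $\W_m$ form a flat family. We prove by ascending induction on
$m$ that the general $\W_m(r-1)$ has the required sign. For $m=j$ this proves the
theorem, by Lemma~\ref{teeth}.

\medskip\noindent{\em Step 3: the bottom level.}
At level $j_0$ each mark just requires $w(\tau)=0$. Hence
$\W_{j_0}(r-1)=Z_q^{j_0}(2h-g-1)$, for a general map of degree $D_{j_0}$.

If $g=0$, the number $\kappa_q(2h,j_0)$ of this map is $\kappa'$. This settles
$q=0$, and also $q=1$ with $\kappa\leq0$. Suppose $q=1$ and $\kappa>0$. For
$j_0=2$ and $j_0=3$ respectively, we have
\[ \chi(G_2(2h-g-1))=2g-\frac{6h-\kappa'}4,\qquad
\chi(E_1(2h-g-1))=2g-\frac{2h-\kappa'}4. \]
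These are $\geq0$ for $h\geq2$. If $h=1$ then $\kappa'=2$, which settles $j_0=3$.
For $j_0=4$ we get $D_4=5$, and $G_4(1)$ is a quotient of $E_2(1)^3$, which is
positive by (i).

\medskip\noindent{\em Step 4: passing from $m-2$ to $m$.}
Write $Q=Q_m$. The graph of a general map of degree $D_{m-2}$ meets
$\pp^1\times Q$ in $2D_{m-2}\geq h$ points. Attach $Q$ as a tooth at $h$ of them,
and let $Y$ be the set of the others. By Lemma~\ref{teeth} and the remark after
it, the resulting marked bundle $\W'$ is a limit of bundles $\W_m$. Restriction to
$Q$ gives an exact sequence
\[ 0\rar\W_{m-2}\lar\W'\lar\mathcal T(-h)\rar0. \]
Here $\mathcal T\subset U_N^{q+1}\otimes\O$ is defined by vanishing on $Y$ and by two
conditions at each original mark. The value must lie in the restriction of
$F\cdot H^0(\Omega^q(m-\deg C))$, and the derivative must vanish on
$\Sigma^{(m)}\cap Q$. Surjectivity is local on $\pp^1$. It holds because, by
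(\ref{indep}) at level $m-2$, any lift can be corrected by a multiple of the
equation of $Q$.

Let $\mathcal T_0\subset U_N\otimes\O$ be defined by vanishing on $Y$, and by
requiring at each mark that the value be divisible by $F|_Q$ and that the
derivative vanish on $\Sigma^{(m)}\cap Q$. Then $\mathcal T=\mathcal T_0^{q+1}$,
unless $q=1$ and $m=\deg C+2$. By parity this happens only for the large tooth.

In that case $H^0(\Omega(2))$ restricts to a hyperplane of $U_2^2$. Thus
$\mathcal T\subset\mathcal T_0^2$, which suffices for negativity. For positivity we
are at the special level. Filtering by the two summands shows that $\mathcal T$
has a filtration with factors $\mathcal T_0$ and $\mathcal T_1$, where
$\mathcal T_1$ is obtained by multiplying $F|_Q$ by a linear form.

Put $\rho=r-h$. Since $2D_{m-2}+2g(j_0+1)=h(N+1)-\kappa'/2$, counting conditions
gives
\[ \chi(\mathcal T_0(\rho-1))=x_m,\qquad\chi(\mathcal T_1(\rho-1))=x_m-1, \]
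with the adjusted excess. It remains to show that these bundles have the signs of
their Euler characteristics.

\medskip\noindent{\em Step 5: the bundles on the conic.}
They depend only on $Y$ and on the traces of the marks on $Q$, so we may
specialize these. The other conics do not constrain the teeth, as each has to
contain at most five given points.

Apply Lemma~\ref{points} with $o$ general, writing $D_{m-2}$ as a sum of $2$'s and
at most one $1$, and take all teeth through $o$. Include the nongeneral point, if
there is one, among the $h$ attaching points. Then $Y$ becomes a union of general
divisors of degree at most $4$ on distinct rulings.

The small teeth with a given trace on $Q$ form a family of dimension at least
$\deg C-1>0$, whether or not a node lies on $Q$. So passing through a general $o$
does not restrict their general trace. We may therefore take these traces to be
general translates. Their degrees $2(j_0+1)$ are at most $N$.

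We apply Lemma~\ref{weights} with $\sigma=4$ if $g=0$ and $\sigma=8$ if $g>0$. The
initial bundle $\mathcal F$ is cut out by the large tooth, if any, and by the small
tooth with a node on $Q$, if any.

The large tooth alone gives weights in $\{0,1,2\}$, and $\rho\geq2$ when it is
present. If both $0$ and $2$ occur, then at least $2e+\xi$ weights are below $2$.
This number is at least $5$, and at least $16$ when $g>0$. The same is true for
$\mathcal T_1$.

If a small tooth has a node on $Q$, then $\rho\geq h\geq2$. Specialize its trace to
a general point of $Q$. The flags of the two teeth are then opposite, and a
constant basis of $U_N$ splits both. So the small tooth adds $2$ to the smallest
weight and $1$ to at most seven of the next ones.
\begin{itemize}
\item If $r$ is even, the largest weight is $2$ and occurs once.
\item If $\xi=-1$, the large tooth gives all weights equal to $1$. The largest
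weight becomes $3\leq h+1=\rho$ and occurs once.
\item If $\xi=1$, the added $2$ falls on a weight $0$, and the added $1$'s fall on
weights below $2$. The largest weight is $2$, and at least $2e+1-8\geq8$ weights
are below it.
\end{itemize}
Since $N\geq10$ at these levels, Lemma~\ref{weights} applies in every case. \QED

\section{The Koszul bundles}\label{koszul}

A {\em pair} consists of bundles $\E,\E'$ on $\pp^1$ and a map
$A_1\otimes\E\rar\E'$. For $p=1,2,3$ it has a Koszul map
$\partial:\bigwedge^pA_1\otimes\E\rar\bigwedge^{p-1}A_1\otimes\E'$. Tensor the
sequence
\[ 0\rar\E'(r-3)\rar\E'(r-2)^2\rar\E'(r-1)\rar0 \]
with $\bigwedge^{p-1}A_1$ and pull it back along $\partial$. This defines a bundle
$\B_p=\B_p(\E,\E';r)$ with
\begin{equation}\label{B}
0\rar{\textstyle\bigwedge^{p-1}}A_1\otimes\E'(r-3)\lar\B_p\lar
{\textstyle\bigwedge^p}A_1\otimes\E(r-1)\rar0.
\end{equation}
The construction is exact in the pair and works in flat families. Moreover $\B_p$
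has a filtration with successive factors
\begin{equation}\label{filt}
(\ker\partial)(r-1),\qquad({\rm im}\,\partial)(r-2)^2,\qquad
({\rm coker}\,\partial)(r-3).
\end{equation}
For the pair $(E_{j-1},E_j)$, with $j+p-1\geq3$, the sequences (\ref{kos}) identify
these factors with sums of copies of $Z_{p-v}^{j+p-1}(r-v-1)$. Here $v$ runs over
the integers with $0\leq v\leq2$ and $0\leq p-v\leq2$. Set
\[ a=\frac{r(j+2)}2-d,\qquad b=d-\frac{(r-2)(j+3)}2,\]
\[ n=a+b=j+3-\frac r2,\qquad\lambda=4a-pn. \]
Thus $\chi(E_{j-1}(r-1))=a(j-1)$ and $\chi(E_j(r-3))=-bj$. Note that
\begin{equation}\label{wall}
r\leq n-24\quad\Longleftrightarrow\quad3r\leq2j-42.
\end{equation}

\begin{Theorem}\label{mixed}
Suppose that $a>0$, $b>0$, $r>n-28$ and $|\lambda|\geq100$. For general $f$, the
bundle $\B_p(E_{j-1},E_j;r)$ has the sign of $\lambda$.
\end{Theorem}

\demo Since $|\lambda|<3n$, we have $n>33$, hence $r\geq6$ and $j>33$. The
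substitution
\[ (r,j,d)\mapsto(r-4,\,j-2,\,d'),\qquad d'=d-r-2j, \]
preserves $a$ and $b$, and we use induction along it. Let $r_0\equiv r\pmod4$
satisfy $n-28<r_0\leq n-24$. For $v$ as above put $u=3v-p$, so that $-2\leq u\leq4$
and $|2v-p|\leq2$.

If $r=r_0$, a direct computation gives
\[ \kappa_{p-v}(r-v,j+p-1)=\lambda+(2v-p)(r-n)-v(u-2). \]
This differs from $\lambda$ by at most $60$. By Theorem~\ref{pure} and
(\ref{wall}), all the factors (\ref{filt}) have the sign of $\lambda$.

Assume from now on that $r-4=r_0+4m$ with $m\geq0$. Let $\eta\in\{0,1\}$ be the
residue of $r$ modulo $2$, and put
\[ \rho=\left\lfloor\frac{r-4}2\right\rfloor,\qquad h=\rho+\eta,\qquad
\rho_0=\left\lfloor\frac{r_0}2\right\rfloor=\rho-2m. \]

\medskip\noindent{\em Step 1: reduction to a conic.}
Take a general map $f'$ of degree $d'$ and a smooth conic $Q$. Attach $Q$ as a
tooth at $h$ of the points where the graph meets $\pp^1\times Q$. The set $Y$ of the
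remaining points has
\[ |Y|=2d'-h=\rho(2j-1)-2a+\eta(j-1). \]
At two further points $\tau_1,\tau_2$, attach general nodal teeth of degrees $j+2$
and $j+2-\eta$. The total degree is $d$, so by Lemma~\ref{teeth} the marked pair is
a limit of pairs $(E_{j-1},E_j)$.

Twist the marked pair by $2\tau_1+2\tau_2$, which replaces $r$ by $r-4$. The last two
teeth have degree greater than $j$. After the twist, their effect is to allow
simple poles at $\tau_1,\tau_2$, with residues among the forms that vanish on the
nodes and at $f'(\tau_1)$, respectively $f'(\tau_2)$. In degrees $j-1$ and $j$ these
residue spaces have dimensions
\[ (0,\ j)\ \mbox{ for a tooth of degree }j+2,\qquad
(j-1,\ 2j)\ \mbox{ for one of degree }j+1. \]
They restrict injectively to $Q$, since the nodes lie off $Q$ and on no curve of
degree $j-2$.

Restriction to $Q$ therefore has as kernel the pair $(E_{j-3},E_{j-2})$ of $f'$, to
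which induction applies. The image is the twist by $\O(-h)$ of the following pair
$\mathcal P$: sections of $U_{2j-1}\otimes\O$ and $U_{2j+1}\otimes\O$ that vanish on
$Y$, with poles allowed along the restricted residue spaces. It suffices to prove
that $\B_p(\mathcal P;\rho)$ has the sign of $\lambda$.

By Lemma~\ref{points} we may specialize $Y$ to general points distributed on
rulings, with at least three on each ruling used, provided that at most $h$
rulings carry an odd number. Indeed, the $h$ attaching points can be used to make
all these numbers even. We may then specialize further within the rulings.

\medskip\noindent{\em Step 2: normalizing the poles.}
If $r$ is even, the first member of $\mathcal P$ has no poles. The second has two
residue spaces of dimension $j$.

If $r$ is odd, put $j-1$ general points of $Y$ on one ruling. They impose
independent conditions on both residue spaces at $\tau_2$. Let this ruling tend to
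$\tau_2$. In a basis adapted to a residue space and to the forms vanishing at these
points, $j-1$ poles cancel against $j-1$ zeros. In the limit the first member has
no poles, and the second has residue spaces of dimensions $j$ and $j+1$. If
$\lambda>0$ we shrink the larger space by one dimension, and if $\lambda<0$ we
enlarge the smaller. In either case the desired vanishing for the new pair implies
it for the old one.

So we may assume that both residue spaces have dimension $w_0=j+\eta'$, where
$\eta'\in\{0,1\}$, and that $\rho(2j-1)-2a$ points of $Y$ remain to be placed.

\medskip\noindent{\em Step 3: splitting off an acyclic part.}
Put
\[ w=w_0+2m,\qquad N=2j-1-w=n-2+\frac{r_0}2-\eta'. \]
Choose general points $P_1,\ldots,P_w\in Q$. Evaluation at the first $w_0$ of them
is bijective on both residue spaces. Group the last $2m$ into $m$ couples, and
place the points of $Y$ as follows.
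\begin{itemize}
\item For each couple, use two rulings. Each carries $2j-1$ points: all the $P_\nu$
except that couple, and further general points.
\item On each of $\rho_0$ further rulings, put $P_1,\ldots,P_w$.
\item The remaining $\rho_0N-2a>0$ points form a general set $Y_0$, with four to a
ruling. At most three are left over, and they go on one of the $\rho_0$ rulings
above.
\end{itemize}
Counting the ruling of Step 2, at most $2m+\rho_0+\eta=h$ rulings carry an odd number
of points, as required.

Twist by the $2m$ rulings of the first kind, so that $\rho$ becomes $\rho_0$. Each of
them now imposes nothing on the first member of the pair. In the second member it
allows a pole with a two-dimensional residue space. This space vanishes at the
$P_\nu$ outside the couple, and evaluates bijectively on the couple.

Now evaluate sections at $P_1,\ldots,P_w$. Since $w+4\leq2j-1$, the first member maps
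onto $\O(-\rho_0)^w$. The second maps onto $\O(-\rho_0)^w$ with poles allowed. In
this image each of the last $2m$ coordinates has two poles, and modulo these
coordinates each of the first $w_0$ has two poles. So the image is
$\O(2-\rho_0)^w$. By (\ref{B}), the bundle $\B_p$ of the quotient pair is a sum of
copies of $\O(-1)$, and has no cohomology.

Sections in the kernel of the evaluation have no poles. After division by the
equation of $P_1+\cdots+P_w$, the kernel is the pair
$(\mathcal F_N,\mathcal F_{N+2})$, where $\mathcal F_L\subset U_L\otimes\O$ consists of
the sections that vanish on $Y_0$.

\medskip\noindent{\em Step 4: the remaining pair.}
For $L\geq N-2\geq4$, the points of $Y_0$ on any one ruling impose independent
conditions on $U_L$, and $\mathcal F_L$ is balanced. The bundle $\Omega^q_{\pp^2}|_Q$
is a sum of line bundles of degree $-3q$. So the Koszul complex on $Q$ identifies
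the factors (\ref{filt}) of $\B_p(\mathcal F_N,\mathcal F_{N+2};\rho_0)$ with sums of
copies of $\mathcal F_{N+u}(\rho_0-v-1)$. This bundle has Euler characteristic
$\chi=2a+u\rho_0-v(N+u)$, and
\[ 2\chi=\lambda+(2v-p)(r_0-n)-u\eta-2v(u-2-\eta'). \]
The right side differs from $\lambda$ by at most $68$. Hence every factor has the
sign of $\lambda$. \QED

\section{The resolution}\label{resolution}

We now prove Theorem~\ref{main}. A general map is birational onto its image, so
$M_{0,*}\simeq A(-d)$. The rest of (a) is Theorem~\ref{pure}(i). Only finitely many
open conditions on $f$ are involved, here and below, since positivity of $E_j(i)$
persists when $i$ or $j$ increases.

Each $M_{*,j}$ is free over $R$. Putting $\Mb=M/(s,t)M$, we see that
$\beta_q(i,\ell)$ is the dimension of the homology, in position $q$, of the complex
with differentials
\[ \partial_q:{\textstyle\bigwedge^q}A_1\otimes\Mb_{i,\ell-q}\lar
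{\textstyle\bigwedge^{q-1}}A_1\otimes\Mb_{i,\ell-q+1}\qquad(q=1,2,3). \]
Its Euler characteristic is $c(i,\ell)$. So (\ref{betti}) holds as soon as at most
one $\beta_q(i,\ell)$ is nonzero, with $q\in\{p-1,p\}$.

\subsection{The strands $i\leq2$}

Let $i=1$ or $2$, and let $j_i$ be the least integer with $(i+1)(j_i+3)\geq2d$. By
(\ref{kos}), $\Tor_q^A(M_{i,*},k)=0$ for $q\geq2$. In degree $\ell$, $\Tor_0$ embeds in
$H^1(G_\ell(i))$, while $\Tor_1$ is a quotient of $H^0(G_\ell(i))$ and embeds in
$H^1(E_{\ell-3}(i))$. Hence $\Tor_0$ lies in degrees $j_i,j_i+1$, and $\Tor_1$ lies in
degrees $j_i+1,j_i+2$.

For $i=1$ we have $j_1=d-3$ and $M_{1,d-3}=0$. The generators then have degree $d-2$
and the syzygies have degree $d-1$. For $i=2$ we have $j_2\geq31$ and $j_2+2<d-2$. By
Theorem~\ref{pure}(ii), $\Tor_0$ and $\Tor_1$ do not both occur in degree $j_2+1$.

Consider the exact sequence
\[ 0\rar M_{i-2,*}\rar M_{i-1,*}^2\rar M_{i,*}\rar\Mb_{i,*}\rar0\qquad(i\leq2). \]
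In each degree $\ell$, at most one of the groups $\Tor_q^A(M_{i-v,*},k)_\ell$ is
nonzero, and it contributes only to $\beta_{q+v}$. For $i=2$ and $\ell=d-1,d$, we get
$q+v=2$ and $p=2,3$ respectively. In all other cases $q+v\leq1$ and $p=1$. This proves
(\ref{betti}) for $i\leq2$.

\subsection{The strands $i\geq3$}

The sequence $0\rar E_j(i-2)\rar E_j(i-1)^2\rar E_j(i)\rar0$ gives maps
\begin{equation}\label{two}
H^0(E_j(i))\twoheadrightarrow\Mb_{i,j}\hookrightarrow H^1(E_j(i-2)).
\end{equation}
By Theorem~\ref{pure}(i), the first is bijective if $i(j+3)\leq2d$, and the second is
bijective if $i(j+3)\geq2d$.

Apply $H^0$, which is left exact, to (\ref{kos}). This gives $\beta_3=0$ if $p\leq2$,
and $\beta_2=0$ if $p=1$. Apply $H^1$, which is right exact. This gives $\beta_0=0$ if
$p\geq2$, and $\beta_1=0$ if $p=3$. For $\ell\leq2$, use also that $\Mb_{i,1}=0$ when
$3i>2d$. So only $\beta_{p-1}$ and $\beta_p$ can be nonzero, and both exceed the right
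side of (\ref{betti}) by
\[ \varepsilon=\min\{\beta_{p-1},\beta_p\}. \]

Put $r=i+1$ and $j=\ell-p+1$, and use the notation of Section~\ref{koszul}. If
$\varepsilon>0$, then $\Mb_{i,j-1}$ and $\Mb_{i,j}$ are nonzero. So we may assume $a>0$
and $b>0$, by (\ref{two}).

The connecting map of (\ref{B}) is $\partial_p$, composed with the surjection and the
injection of (\ref{two}). Therefore
\begin{equation}\label{bound}
\beta_{p-1}\leq h^1(\B_p),\qquad\beta_p\leq h^0(\B_p).
\end{equation}

\subsubsection*{The case $r\leq n-24$}

Here $3r\leq2\ell-42$, so Theorem~\ref{pure}(ii) applies to $G_\ell(i)$, $G_\ell(i-1)$
and $G_\ell(i-2)$. We show that $\varepsilon=0$.

\medskip\noindent$\bullet$ Let $p=1$. If $i(\ell+3)\leq2d$, then $\partial_1$ is the map
$H^0(E_{\ell-1}(i))^3\rar H^0(E_\ell(i))$. It is injective or surjective, because
$G_\ell(i)$ is negative or positive. Otherwise $E_\ell(i-1)$ is positive, and
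$\kappa_1(i+1,\ell)>2\ell+3-3i>0$. Then $\B_1$ is positive by (\ref{filt}).

\medskip\noindent$\bullet$ Let $p=3$. If $i\ell\geq2d$, then $\partial_3$ is the map
$H^1(E_{\ell-3}(i-2))\rar H^1(E_{\ell-2}(i-2))^3$. It is injective or surjective,
because $G_\ell(i-2)$ is negative or positive. Otherwise $E_{\ell-3}(i-1)$ is negative,
and $\kappa_1(i-1,\ell)<3i-2\ell-3<0$. Then $\B_3$ is negative.

\medskip\noindent$\bullet$ Let $p=2$. Now $\partial_2$ is the connecting map of
(\ref{B}) itself. The factors of $\B_2$ are $E_{\ell-3}(i)$, $G_\ell(i-1)^2$ and
$E_\ell(i-2)$.

If $\kappa_1(i,\ell)>0$, then $\kappa_2(i+1,\ell)>2\ell-3i>0$, so the first two factors
are positive. Hence $H^1(\B_2)=H^1(E_\ell(i-2))$, and the cohomology sequence of
(\ref{B}) gives $\ker\partial_1={\rm im}\,\partial_2$.

If $\kappa_1(i,\ell)\leq0$, then $\kappa_0(i-1,\ell)\leq3i-2\ell-6<0$, so the last two
factors are negative. Hence $H^0(\B_2)=H^0(E_{\ell-3}(i))$, and
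$\ker\partial_2={\rm im}\,\partial_3$.

\subsubsection*{The case $r>n-24$}

This inequality gives $\ell\leq2i+24$, and $n>0$ gives $i\leq2\ell+4$. Moreover
\[ (2i+2-p)(4\ell+12-3p)-16d=4\lambda+p(4-p). \]
If $|\lambda|\geq100$, then $\varepsilon=0$ by Theorem~\ref{mixed} and (\ref{bound}). In
particular this is so in every bidegree that is not critical.

Suppose $|\lambda|<100$. If $b\leq50$, then
$\varepsilon\leq3\dim\Mb_{i,j}\leq3bj\leq150\,j$. If $b>50$, a general map of degree
$d-50$ has invariants $a+50$, $b-50$ and $\lambda+200$, so its $\B_p$ is positive.
Attach $50$ lines as teeth. Each has colength $j-1$ in $E_{j-1}$ and $j$ in $E_j$, hence
at most $6j$ in $\B_p$. By Lemma~\ref{teeth} and semicontinuity, $h^1(\B_p)\leq300\,j$
in degree $d$. This completes the proof of (b).

\subsection{The critical degrees}

In a critical bidegree, the two factors $2i+2-p$ and $4\ell+12-3p$ are positive, and
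each is at most a constant times the other. So both are $O(\sqrt d\,)$, and they divide
one of the $809$ integers nearest to $16d$. The divisor bound gives $d^{o(1)}$ critical
bidegrees.

For all $d\leq X$ together there are $O(X)$ possible pairs $(i,\ell)$, and each is
critical for a bounded number of degrees. This bounds the average.

Finally, by the multiplication table theorem of Erd\H{o}s (\cite{Er}; see also
\cite{Fo}), only $o(y^2)$ integers are products of two positive integers $\leq y$. Take
$y$ to be a suitable multiple of $\sqrt X$. It follows that only $o(X)$ degrees
$d\leq X$ have a critical bidegree. This proves (c), and with it Theorem~\ref{main}.
\QED

For $d=4$ and $d=5$, the numbers predicted by (\ref{betti}) add up to $5,5,1$ and
$8,12,6,1$, the ranks found in \cite{HSV}. The formula does not hold in all degrees,
however.

\begin{Example}\label{thirteen}\rm
Let $d=13$. By Theorem~\ref{pure}(i), the spaces $\Mb_{6,j}$ have dimensions $0,1,1,0$
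for $j=0,1,2,3$. In bidegree $(6,3)$ the complex reduces to a map
$\bigwedge^2A_1\rar A_1$, so $c(6,3)=0$. This map is contraction with a linear
functional, and has rank at most $2$. Hence $\beta_1(6,3)$ and $\beta_2(6,3)$ are both
nonzero.
\end{Example}

The arguments above do not decide the following statement.

\begin{Conjecture}\rm
For all sufficiently large $d$, formula (\ref{betti}) also holds in the critical
bidegrees.
\end{Conjecture}

\end{document}
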